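\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\R}{\mathcal R}

\begin{document}

\title[Additive maps and the local Grothendieck Conjecture]
{A short proof of the local analogue of the Grothendieck Conjecture via additive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrashkin proved that an isomorphism between the Galois groups of the maximal $p$-extensions of two local fields of residue characteristic $p$ comes from a field isomorphism if it respects the ramification filtrations. We give a short proof which is the same for every $p$ and in both characteristics. Class field theory and a rescaling argument produce an additive Galois-equivariant isometry between the maximal $p$-extensions. A comparison of two Artin--Schreier equations shows that such an isometry is a constant multiple of a field isomorphism.

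\medskip\noindent
\textsc{R\'esum\'e.} Nous donnons une d\'emonstration courte du th\'eor\`eme d'Abrashkin selon lequel un corps local est d\'etermin\'e par le groupe de Galois filtr\'e de sa $p$-extension maximale. Elle vaut pour tout $p$, en caract\'eristique $0$ comme en caract\'eristique $p$, et repose sur la th\'eorie du corps de classes et la comparaison de deux \'equations d'Artin--Schreier.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix a prime number $p$. By a local field we mean a complete discrete valuation field whose residue field is finite of characteristic $p$. For a local field $E$ we write $E(p)$ for its maximal $p$-extension inside a separable closure $E_{\sep}$. We put $\Gamma_E(p)=\Gal(E(p)/E)$ and denote by $\Gamma_E(p)^{(v)}$, $v\geqslant 0$, the ramification subgroups in the upper numbering.

Let $E'$ be a second local field. A continuous field isomorphism $\bar\mu:E(p)\to E'(p)$ with $\bar\mu(E)=E'$ gives an isomorphism
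\[
\bar\mu^*:\Gamma_E(p)\longrightarrow\Gamma_{E'}(p),\qquad
\tau\mapsto\bar\mu\circ\tau\circ\bar\mu^{-1},
\]
which respects the ramification filtrations. Our aim is a new proof of the converse, which is due to Abrashkin \cite[Theorem A]{Ab2}.

\begin{thmA}
Let $E$ and $E'$ be local fields, and let $g:\Gamma_E(p)\to\Gamma_{E'}(p)$ be a continuous group isomorphism which maps $\Gamma_E(p)^{(v)}$ onto $\Gamma_{E'}(p)^{(v)}$ for every $v\geqslant 0$. Then $g=\bar\mu^*$ for a continuous field isomorphism $\bar\mu:E(p)\to E'(p)$ with $\bar\mu(E)=E'$.
\end{thmA}

The first result of this kind was obtained by Mochizuki \cite{Mo}, for absolute Galois groups in characteristic $0$. He recovered the Galois module $\mathbb C_p$ from class field theory and the $p$-adic logarithm, and then applied the theory of Hodge--Tate representations. Hyeon \cite{Hy} has adapted that method to solvable quotients. Abrashkin treated fields of either characteristic, first for $p>2$ in \cite{Ab1} and then in the above form in \cite{Ab2}. His proof describes the ramification filtration explicitly modulo third commutators, studies the automorphisms which preserve this description, and reaches characteristic $0$ through the field-of-norms functor. We know of no other proof of Theorem A.

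The proof below needs only Hensel's lemma, the formal properties of the upper numbering and local class field theory. It has two ingredients.

The first is a rigidity property of the additive group of $E(p)$ (Theorem B in Section 2). If an additive map $\lambda:E(p)\to E(p)$ commutes with an open subgroup of $\Gamma_E(p)$ and $|\lambda(x)/x|$ is bounded, then $\lambda$ is multiplication by a constant. So the field $E(p)$ is a ring of endomorphisms of its own normed additive Galois module. The proof compares the values of $\lambda$ at two nearby points $ay$ and $z$, where $y^p-y=u$ and $z^p-z=a^pu$. The closest earlier result known to us is Fontaine's theorem that, for $E$ of characteristic $0$, the continuous $\mathbb Q_p$-linear $\Gal(E_{\sep}/E)$-equivariant endomorphisms of $\mathbb C_p$ are the multiplications by elements of $E$, cf.\ \cite{Fo1,Fo2}. We do not use it.

The second is the construction of an additive isometry $E(p)\to E'(p)$ compatible with $g$. In Section 3 we obtain from $g$ an isometry between the groups of principal units; this step follows \cite{Mo}. In Section 4 we pass to the additive groups by magnifying this isometry near $1$ and taking a limit, as one does for tangent cones in metric geometry. This replaces the logarithm and also works in characteristic $p$. The two ingredients are combined in Section 5.

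\medskip
We use the following conventions. Maps are composed from right to left (the opposite order is used in \cite{Ab2}). We fix uniformisers $t\in E$ and $t'\in E'$, and normalise the absolute values on the algebraic closures of $E$ and $E'$ by $|t|=|t'|=1/2$. Galois groups act by isometries. In $E$ we have $|p|\leqslant|t|$, with $|p|=0$ in characteristic $p$. The letters $K$ and $L$ always denote finite extensions of $E$ in $E(p)$. For such a field $K(p)=E(p)$, so $\Gamma_K(p)=\Gal(E(p)/K)$ is an open subgroup of $\Gamma_E(p)$.

\section{Artin--Schreier equations in arbitrary characteristic}

The material of this section is classical. Artin--Schreier equations in characteristic $0$ were studied by MacKenzie and Whaples \cite{MW}, and estimates like c) below appear in \cite[\S3]{Ta}. We include the proofs.

\begin{definition}
An element $u\in K$ is \emph{good} if $|u|>1$, $|pu|\leqslant 1$ and $|u|$ is not a $p$-th power in the group $|K^*|$.
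\end{definition}

\begin{proposition}\label{AS}
Let $u\in K$ be good, let $r=|u|^{1/p}$ and let $y$ be a root of $X^p-X-u$. Then:

{\rm a)} $[K(y):K]=p$, and $\bigl|\sum_{0\leqslant i<p}c_iy^i\bigr|=\max_i|c_i|r^i$ for all $c_0,\dots,c_{p-1}\in K$;

{\rm b)} $K(y)/K$ is cyclic, so $y\in E(p)$, and its Galois group has a generator $\tau$ such that $\tau y=y+1+\varepsilon$ with $|\varepsilon|\leqslant 1/r$;

{\rm c)} for every $w\in K(y)$ there is a $c\in K$ such that $|w-c|=r\,|\tau w-w|$.
\end{proposition}

\begin{proof}
a) Since $|u|>1$, we have $|y|>1$ and hence $|y|=r$. The class of $r$ modulo $|K^*|$ has order $p$. So the non-zero terms $c_iy^i$, $0\leqslant i<p$, have distinct absolute values. This gives the formula, and also the linear independence of $1,y,\dots,y^{p-1}$ over $K$.

b) Consider the polynomial
\[
F(X)=(y+X)^p-(y+X)-u=X^p-X+\sum_{0<i<p}\binom pi y^{p-i}X^i .
\]
The coefficients in the last sum have absolute value at most $|p|r^{p-1}=|pu|/r\leqslant 1/r$. Thus $F$ has integral coefficients, $|F(1)|\leqslant 1/r$ and $|F'(1)|=1$. By Hensel's lemma, $F$ has a root $1+\varepsilon\in K(y)$ with $|\varepsilon|\leqslant 1/r$. Then $y\mapsto y+1+\varepsilon$ defines a non-trivial automorphism $\tau$ of $K(y)/K$. This extension has prime degree, so it is cyclic with generator $\tau$.

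c) Write $w=\sum_{0\leqslant i<p}c_iy^i$ with $c_i\in K$, and put $m=|w-c_0|=\max_{i\geqslant1}|c_i|r^i$. Expanding $(y+1+\varepsilon)^i$ gives $|\tau(y^i)-y^i-iy^{i-1}|\leqslant r^{i-2}$ for $0<i<p$. Therefore
\[
\Bigl|\tau w-w-\sum_{0<i<p}ic_iy^{i-1}\Bigr|\leqslant m/r^2 .
\]
By a), the sum on the left has absolute value $m/r$. Hence $|\tau w-w|=m/r$, and we take $c=c_0$.
\end{proof}

\begin{corollary}\label{ram}
The ramification indices $e(K/E)$ are divisible by arbitrarily large powers of $p$.
\end{corollary}

\begin{proof}
The inverse of a uniformiser of $K$ is good. So every $K$ has a totally ramified extension of degree $p$ in $E(p)$.
\end{proof}

\section{Bounded additive endomorphisms of $E(p)$}

\subsection{The ring $\R_E$}
Let $\R_E$ be the set of additive maps $\lambda:E(p)\to E(p)$ which commute with some open subgroup of $\Gamma_E(p)$ and satisfy
\[
\|\lambda\|:=\sup_{x\ne0}|\lambda(x)/x|<\infty .
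\]
It is a ring under addition and composition, and it contains the multiplications by elements of $E(p)$. The key fact is that it contains nothing else.

\begin{thmB}
If $\lambda\in\R_E$, then $\lambda(x)=\lambda(1)x$ for all $x\in E(p)$.
\end{thmB}

We prove an approximate form of this identity in n.2.2 and remove the error in n.2.3.

\subsection{Comparison of two Artin--Schreier equations}

\begin{lemma}\label{affine}
Suppose $\lambda\in\R_E$ commutes with $\Gamma_K(p)$. Let $y^p-y=u$, where $u\in K$ is good, and let $a\in K$ with $|a|=1$. Then $\lambda(a)\in K$, and there is a $c\in K$ such that
\[
|\lambda(ay)-\lambda(a)y-c|\leqslant\|\lambda\| .
\]
\end{lemma}

\begin{proof}
Take $r$, $\tau$ and $\varepsilon$ from Proposition \ref{AS}. Since $\lambda$ commutes with $\Gamma_K(p)$, it maps each of $K$ and $K(y)$ into itself and commutes with $\tau$ on $K(y)$. So $w=\lambda(ay)-\lambda(a)y$ lies in $K(y)$, and
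\[
\tau w-w=\lambda(a+a\varepsilon)-\lambda(a)(1+\varepsilon)=\lambda(a\varepsilon)-\lambda(a)\varepsilon .
\]
Thus $|\tau w-w|\leqslant\|\lambda\|/r$, and Proposition \ref{AS}\,c) applies.
\end{proof}

Put $\theta=|t|^{1/(8p)}$. What matters is that $\theta<1$ and that $\theta$ depends neither on $\lambda$ nor on $K$.

\begin{proposition}\label{approx}
If $\lambda\in\R_E$, $a\in E(p)$ and $|a|\leqslant1$, then
\[
|\lambda(a)-\lambda(1)a|\leqslant\theta^2\|\lambda\| .
\]
\end{proposition}

\begin{proof}
Replacing $\lambda$ by $x\mapsto\lambda(x)-\lambda(1)x$ does not change the left hand side and does not increase $\|\lambda\|$. So we may assume that $\lambda(1)=0$. Replacing $a$ by $a+1$ if necessary, we may also assume that $|a|=1$.

Choose $K$ so large that $a\in K$, that $\lambda$ commutes with $\Gamma_K(p)$, and that $p$ divides $e=e(K/E)$, cf.\ Corollary \ref{ram}. Let $\pi$ be a uniformiser of $K$ and put $u=\pi/t$. Then $|u|=|\pi|^{1-e}$ and $|pu|\leqslant|\pi|$, so $u$ is good. Since $e\geqslant 2$, we have
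\[
r:=|u|^{1/p}\geqslant|t|^{-1/(2p)}=\theta^{-4}.
\]
The element $a^pu$ has the same absolute value as $u$, so it is good too. By Proposition \ref{AS} there are $y,z\in E(p)$ with $|y|=|z|=r$ and
\[
y^p-y=u,\qquad z^p-z=a^pu .
\]

Put $d=z-ay$. Then $|d|\leqslant r$, and the binomial expansion of $z^p=(ay+d)^p$ gives
\[
|z^p-a^py^p-d^p|\leqslant|p|r^p\leqslant1 .
\]
On the other hand, $z^p-a^py^p=z-a^py$ has absolute value at most $r$. Hence $|d|\leqslant r^{1/p}\leqslant r^{1/2}$, and
\begin{equation}\label{close}
|\lambda(z)-\lambda(ay)|\leqslant r^{1/2}\|\lambda\| .
\end{equation}

Apply Lemma \ref{affine} to the pairs $(a,y)$ and $(1,z)$. As $\lambda(1)=0$, we obtain $c_1,c_2\in K$ such that
\[
|\lambda(ay)-\lambda(a)y-c_1|\leqslant\|\lambda\|,\qquad
|\lambda(z)-c_2|\leqslant\|\lambda\| .
\]
Together with \eqref{close} this gives
\[
|\lambda(a)y+(c_1-c_2)|\leqslant r^{1/2}\|\lambda\| .
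\]
Both $\lambda(a)$ and $c_1-c_2$ lie in $K$, so the left hand side is at least $r|\lambda(a)|$ by Proposition \ref{AS}\,a). Therefore $|\lambda(a)|\leqslant r^{-1/2}\|\lambda\|\leqslant\theta^2\|\lambda\|$.
\end{proof}

\subsection{Proof of Theorem B}
We may assume that $\lambda(1)=0$, and must show that $\lambda=0$. Put $\varphi(x)=\lambda(x)/x$ for $x\neq 0$. Let $S$ be the set of all $a\in E(p)^*$ such that
\begin{equation}\label{S}
|\varphi(ab)-\varphi(b)|\leqslant\theta\|\lambda\|\quad\text{for every }b\in E(p)^* .
\end{equation}
By the ultrametric inequality, $S$ is a subgroup of $E(p)^*$.

For $b\in E(p)^*$, the map $x\mapsto b^{-1}\lambda(bx)$ belongs to $\R_E$ and has norm $\|\lambda\|$. Proposition \ref{approx} for this map reads
\[
|a|\,|\varphi(ab)-\varphi(b)|\leqslant\theta^2\|\lambda\|\qquad(0<|a|\leqslant1).
\]
So $S$ contains every $a$ with $\theta\leqslant|a|\leqslant1$. These elements generate $E(p)^*$. Indeed, by Corollary \ref{ram} there is a $\pi\in E(p)$ with $\theta\leqslant|\pi|<1$, and every element of $E(p)^*$ has the form $\pi^na$ with $n\in\mathbb Z$ and $|\pi|<|a|\leqslant1$.

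Thus $S=E(p)^*$. Taking $b=1$ in \eqref{S}, we get $|\varphi(a)|\leqslant\theta\|\lambda\|$ for all $a\neq0$, that is, $\|\lambda\|\leqslant\theta\|\lambda\|$. Since $\theta<1$, it follows that $\lambda=0$. \qed

\section{The isometry of principal units}

From now on $g$ is as in Theorem A. It is a homeomorphism, because the groups are compact. In this section and the next, $K$ and $L$ are Galois over $E$. We denote by $K'$ the finite Galois extension of $E'$ in $E'(p)$ such that $g(\Gamma_K(p))=\Gamma_{K'}(p)$. The fields $K$ exhaust $E(p)$ and the fields $K'$ exhaust $E'(p)$. A map $f$ between Galois-stable subsets of $E(p)$ and $E'(p)$ is called \emph{equivariant} if $f(\tau x)=g(\tau)f(x)$ for all $x$ and all $\tau\in\Gamma_E(p)$.

\subsection{The filtration on open subgroups}
We recall the following facts from \cite[Ch.\,IV, \S\S1--3]{Se}. Let $\Delta=\Gal(K/E)$. Then $\Delta^{(v)}$ is the image of $\Gamma_E(p)^{(v)}$. The group $\Delta^{(0)}$ is the inertia subgroup, of order $e(K/E)$. (As $\Delta$ is a $p$-group, its inertia subgroup also equals $\Delta^{(v)}$ for small $v>0$, so the convention at $v=0$ plays no role.) The Herbrand function
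\[
\psi_{K/E}(v)=\int_0^v(\Delta^{(0)}:\Delta^{(w)})\,dw
\]
is a bijection of $[0,\infty)$ onto itself. Transitivity of the Herbrand functions and compatibility of the lower numbering with subgroups give
\begin{equation}\label{herbrand}
\Gamma_K(p)^{(\psi_{K/E}(v))}=\Gamma_K(p)\cap\Gamma_E(p)^{(v)} .
\end{equation}

\begin{proposition}\label{filt}
We have $e(K/E)=e(K'/E')$, and $g(\Gamma_K(p)^{(v)})=\Gamma_{K'}(p)^{(v)}$ for all $v>0$.
\end{proposition}

\begin{proof}
The isomorphism $\Gal(K/E)\to\Gal(K'/E')$ induced by $g$ respects the upper numbering. So the ramification indices agree and $\psi_{K/E}=\psi_{K'/E'}$. Now apply \eqref{herbrand} to $K/E$ and to $K'/E'$.
\end{proof}

\subsection{Class field theory}
For $n\geqslant1$ put $U_K^n=1+\mathfrak m_K^n$, where $\mathfrak m_K$ is the maximal ideal of the valuation ring of $K$. Thus
\begin{equation}\label{units}
U_K^n=\{x\in K : |x-1|\leqslant|t|^{n/e(K/E)}\}.
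\end{equation}
The reciprocity map $\rho_K:K^*\to\Gamma_K(p)^{\ab}$ has the following properties, cf.\ \cite[Ch.\,XI \S3, Ch.\,XIII \S4, Ch.\,XIV \S6, Ch.\,XV \S2]{Se}.

\begin{itemize}
\item[\textbf{C1.}] For each $n\geqslant1$, it maps $U_K^n$ isomorphically onto the image of $\Gamma_K(p)^{(n)}$ in $\Gamma_K(p)^{\ab}$.
\item[\textbf{C2.}] It is functorial for isomorphisms of local fields. In particular, $\rho_K(\tau x)=\tau\rho_K(x)\tau^{-1}$ for $\tau\in\Gamma_E(p)$.
\item[\textbf{C3.}] If $K\subset L$, then $\rho_L|_{K^*}$ is $\rho_K$ followed by the transfer $\Gamma_K(p)^{\ab}\to\Gamma_L(p)^{\ab}$.
\end{itemize}

These properties are usually stated for absolute Galois groups. They pass to our quotients because $U_K^1$ is a pro-$p$-group, $\Gamma_K(p)^{\ab}$ is the $p$-primary factor of $\Gal(E_{\sep}/K)^{\ab}$, and $\Gamma_K(p)$ and $\Gamma_L(p)$ are quotients by the same normal subgroup $\Gal(E_{\sep}/E(p))$.

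Let $U=\{x\in E(p):|x-1|<1\}$, and define $U'\subset E'(p)$ in the same way.

\begin{proposition}\label{gamma}
There is an equivariant group isomorphism $\gamma:U\to U'$ such that $\gamma(U_K^1)=U_{K'}^1$ for every $K$, and $|\gamma(x)-\gamma(y)|=|x-y|$ for all $x,y\in U$.
\end{proposition}

\begin{proof}
Let $g_K:\Gamma_K(p)^{\ab}\to\Gamma_{K'}(p)^{\ab}$ be induced by $g$. By Proposition \ref{filt} and \textbf{C1}, the relation
\begin{equation}\label{defgamma}
\rho_{K'}(\gamma_K(x))=g_K(\rho_K(x))
\end{equation}
defines an isomorphism $\gamma_K:U_K^1\to U_{K'}^1$ which maps $U_K^n$ onto $U_{K'}^n$ for every $n\geqslant1$. Since $e(K/E)=e(K'/E')$ and $|t|=|t'|$, formula \eqref{units} shows that $|\gamma_K(x)-1|=|x-1|$. Applying this to $x/y$, we see that $\gamma_K$ is an isometry. It is equivariant by \textbf{C2}.

The transfer is compatible with group isomorphisms, so by \textbf{C3} the map $\gamma_L$ extends $\gamma_K$ whenever $K\subset L$. We take for $\gamma$ the union of the $\gamma_K$.
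\end{proof}

\section{Passage to the additive groups}

\begin{proposition}\label{Lambda}
There is an equivariant additive bijection $\Lambda:E(p)\to E'(p)$ such that $|\Lambda(x)|=|x|$ for all $x\in E(p)$.
\end{proposition}

\begin{proof}
For $n\geqslant1$ let $B_n$ and $B_n'$ be the balls $|x|<|t|^{-n}$ in $E(p)$ and $E'(p)$. Define $\Lambda_n:B_n\to B'_n$ by
\[
\gamma(1+t^nx)=1+t'^{\,n}\Lambda_n(x).
\]
The elements $t$ and $t'$ are Galois-invariant and have the same absolute value. So, by Proposition \ref{gamma}, $\Lambda_n$ is an equivariant bijective isometry, $\Lambda_n(0)=0$, and $\Lambda_n(B_n\cap K)=B_n'\cap K'$ for every $K$. For $x,y\in B_n$, the multiplicativity of $\gamma$ means that
\[
\Lambda_n(x+y+t^nxy)=\Lambda_n(x)+\Lambda_n(y)+t'^{\,n}\Lambda_n(x)\Lambda_n(y).
\]
Since $\Lambda_n$ is an isometry fixing $0$, it follows that
\begin{equation}\label{almost}
|\Lambda_n(x+y)-\Lambda_n(x)-\Lambda_n(y)|\leqslant|t|^n|xy| .
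\end{equation}

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. If $x\in K$, then $\Lambda_n(x)$ is defined for all large $n$ and lies in the compact set $\{x'\in K':|x'|=|x|\}$. Hence the limit
\[
\Lambda(x)=\lim_\omega\Lambda_n(x)
\]
exists in $E'(p)$, and $|\Lambda(x)|=|x|$. The map $\Lambda$ is additive by \eqref{almost}. It is equivariant because each $\Lambda_n$ is equivariant and each $g(\tau)$ is continuous. It is injective because it is additive and preserves absolute values.

Finally, let $x'\in K'$. For large $n$ the elements $x_n=\Lambda_n^{-1}(x')$ lie in the compact set $\{x\in K:|x|=|x'|\}$, so they have a limit $x$ along $\omega$. Since $|\Lambda_n(x)-x'|=|x-x_n|$, we get $\Lambda(x)=x'$. Thus $\Lambda$ is surjective.
\end{proof}

\section{Proof of the main theorem}

\subsection{Construction of $\bar\mu$}
Let $\Lambda$ be as in Proposition \ref{Lambda}, and let $a\in E(p)$. The map
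\[
E'(p)\longrightarrow E'(p),\qquad x'\mapsto\Lambda\bigl(a\,\Lambda^{-1}(x')\bigr)
\]
is additive, multiplies absolute values by $|a|$, and commutes with the open subgroup $g(\Gamma_{E(a)}(p))$. So it belongs to $\R_{E'}$. By Theorem B for the field $E'$, it is multiplication by an element $\bar\mu(a)\in E'(p)$. In other words,
\[
\Lambda(ax)=\bar\mu(a)\Lambda(x)\qquad\text{for all }a,x\in E(p).
\]
This identity shows that $\bar\mu$ is multiplicative and that $\bar\mu(a)=\Lambda(a)/\Lambda(1)$. The element $\Lambda(1)$ is fixed by $\Gamma_{E'}(p)$ and has absolute value $1$. Hence $\bar\mu$, like $\Lambda$, is an equivariant additive bijection which preserves absolute values.

Thus $\bar\mu:E(p)\to E'(p)$ is a continuous field isomorphism, and $\bar\mu\circ\tau=g(\tau)\circ\bar\mu$ for all $\tau\in\Gamma_E(p)$. Taking fixed fields gives $\bar\mu(E)=E'$, and then $g=\bar\mu^*$. This proves Theorem A. \qed

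\subsection{Recovering $\bar\mu$ from $g$}
The result does not depend on the choices of $t$, $t'$ and $\omega$. Indeed, let $\bar\mu$ be any isomorphism as in Theorem A. By \textbf{C2}, its restriction to $U_K^1$ satisfies the relation \eqref{defgamma} which defines $\gamma_K$. So $\bar\mu|_U=\gamma$. Therefore $\bar\mu$ is unique, and for $x\in E(p)$ it is given by
\[
\bar\mu(x)=\frac{\gamma(1+t^nx)-1}{\gamma(1+t^n)-1},
\]
where $n\geqslant1$ is any integer such that $|t^nx|<1$.

\begin{remark}
The same proof applies with $E_{\sep}$ and $E'_{\sep}$ in place of $E(p)$ and $E'(p)$, where the ramification subgroup with index $0$ is understood to be the inertia subgroup. This gives the version of Theorem A for absolute Galois groups.
\end{remark}

\end{document}
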